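# A short proof of the Laksov–Skjelnes theorem on finite length subschemes of the line with support at the origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an algebra over a field $k$. Laksov and Skjelnes gave six equivalent conditions on a monic polynomial $F$ of degree $n$ in $A[x]$, which express that $A\otimes_k k[x]_{(x)}/(F)$ is free of rank $n$ over $A$. We prove their theorem by evaluating polynomials at roots in a field. An eigenvector argument then gives their description of the Hilbert scheme of $n$ points on $\operatorname{Spec}k[x]_{(x)}$.

## Introduction

We consider families of subschemes of length $n$ of the spectrum of $k[x]_{(x)}$. Laksov and Skjelnes [LS] showed that these families are parameterized by the spectrum of a fraction ring of the ring of symmetric polynomials in $n$ variables. Their main result, [LS, Theorem 2.3], tells which monic polynomials $F$ define such families. The answer involves the resultants $N_F(g)$ of $F$ with the polynomials $g$ in $k[x]$ that do not vanish at the origin.

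The original proof has two substantial steps. One constructs an inverse of $g$ modulo $F$ from an identity between symmetrizing operators. The other removes the non-zero algebraic roots of a polynomial, by induction on the degree, and counts dimensions. The passage to the Hilbert scheme then requires a spanning result over fields, localization, and Nakayama's Lemma.

Skjelnes [S] treats all fraction rings of a polynomial ring in one variable. He replaces the first step by the theorem that $N_F(g)$ is the determinant of multiplication by $g$, which he deduces from the spectral mapping theorem over commutative rings. His description of the families still uses a spanning result over fields and a lifting from the residue field of a local ring. The Hilbert scheme can also be obtained from general theories, namely the localization of Hilbert schemes along determinants [SW] and the construction by commuting matrices [GLS, Section 8]. A further treatment, by norms on rings, is given in [LST]. We have not had access to that text, and our comparisons do not extend to it.

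The purpose of this note is to show that both steps can be dropped, and that the determinant formula is not needed in their place. The theorem asks only whether certain elements are units, and this can be tested in fields. In a field the resultant is simply the product of the values of $g$ at the roots of $F$. We record this formula in Section 1. In Section 2 we deduce the full theorem of Laksov and Skjelnes, Theorem (2.2), with no determinants and no induction. In Section 3 one eigenvector shows that the characteristic polynomial of a family satisfies the root condition of the theorem. This replaces the spanning and lifting arguments. The Hilbert scheme is obtained in Section 4.

The results are due to the authors above, and our contribution is the shorter route. Formula (1.2.1) and the easy implications (1)⇒(2) and (3)⇒(4)⇒(5)⇒(6) are as in [LS], and we include their proofs. The idea of taking the characteristic polynomial as generator and applying the Cayley–Hamilton Theorem comes from [S, Theorem 4.5]. That resultants detect common roots and units is classical, see [B, Chapter IV, §6]. The only theorems we quote are the main theorem on symmetric polynomials and, in Section 3, the Cayley–Hamilton Theorem.

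## 1. Notation and the product over the roots

**1.1. Notation.** All rings are commutative with unit. Fix a field $k$ and a positive integer $n$, and put
$$S=\{g\in k[x] : g(0)\neq 0\}.$$
For a $k$-algebra $A$ we write
$$R_A=A\otimes_k k[x]_{(x)}=S^{-1}A[x].$$
If $\varphi\colon A\to K$ is a ring homomorphism, we regard $K$ as a $k$-algebra through $\varphi$. A superscript $\varphi$ on a polynomial or a matrix means that $\varphi$ is applied to its coefficients.

For an element $\alpha$ in a field extension of $k$ we have
$$\alpha \text{ is zero or transcendental over } k \iff g(\alpha)\neq 0 \text{ for all } g\in S. \tag{1.1.1}$$
The implication to the right is clear. The converse holds because the minimal polynomial of a non-zero algebraic element lies in $S$.

**1.2. The resultant.** Let $s_1,\dots,s_n$ be the elementary symmetric polynomials in $t_1,\dots,t_n$. The main theorem on symmetric polynomials says that the ring $\Lambda$ of symmetric polynomials in $k[t_1,\dots,t_n]$ is the polynomial ring over $k$ in $s_1,\dots,s_n$. Hence each polynomial
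$$F=x^n-u_1x^{n-1}+\cdots+(-1)^nu_n$$
in $A[x]$ determines a $k$-algebra homomorphism $u_F\colon\Lambda\to A$ with $u_F(s_i)=u_i$. Every $k$-algebra homomorphism $\Lambda\to A$ arises from exactly one such $F$. For $g$ in $k[x]$ put
$$N_F(g)=u_F\bigl(g(t_1)\cdots g(t_n)\bigr).$$
This is the element called $s_{F,n}(g(t))$ in [LS].

Let $\varphi\colon A\to K$ be any homomorphism into an algebraically closed field, and write $F^\varphi=(x-\alpha_1)\cdots(x-\alpha_n)$. The map $\varphi u_F$ and the substitution $t_j\mapsto\alpha_j$ both send $s_i$ to $\varphi(u_i)$, so they agree on $\Lambda$. Therefore
$$\varphi(N_F(g))=g(\alpha_1)\cdots g(\alpha_n). \tag{1.2.1}$$

## 2. Common roots and units in $A[x]/(F)$

**2.1. Notation.** Let $A$ be a $k$-algebra and let $F$ be a monic polynomial of degree $n$ in $A[x]$. Put $B=A[x]/(F)$, so that $R_A/(F)=S^{-1}B$. Division by $F$ shows that $1,x,\dots,x^{n-1}$ is a basis of the $A$-module $B$. By a *residue map* of $A$ we mean the map $\varphi\colon A\to\kappa=A/P$ for a maximal ideal $P$.

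**2.2. Theorem** ([LS, Theorem 2.3]). *The conditions below on $F$ are equivalent.*

1. *For each residue map $\varphi\colon A\to\kappa$, every root of $F^\varphi$ in an algebraic closure $\overline\kappa$ is zero or transcendental over $k$.*
2. *The element $N_F(g)$ is a unit of $A$ for each $g\in S$.*
3. *Each $g\in S$ becomes a unit in $A[x]/(F)$.*
4. *The natural map $A[x]/(F)\to R_A/(F)$ is an isomorphism.*
5. *The classes of $1,x,\dots,x^{n-1}$ form a basis of $R_A/(F)$ over $A$.*
6. *For each residue map $\varphi\colon A\to\kappa$, the classes of $1,x,\dots,x^{n-1}$ form a basis of $R_\kappa/(F^\varphi)$ over $\kappa$.*

*Proof.* (1)⇒(2). Let $g\in S$. For each residue map, (1.2.1) and (1.1.1) show that the image of $N_F(g)$ in $\overline\kappa$ is a product of non-zero factors. Thus no maximal ideal of $A$ contains $N_F(g)$.

(2)⇒(3). Suppose that the class of some $g\in S$ lies in a maximal ideal $M$ of $B$. Let $K$ be an algebraic closure of $B/M$, and let $\varphi$ be the composite $A\to B\to K$. The image of $x$ in $K$ is a root of both $F^\varphi$ and $g$. By (1.2.1) we get $\varphi(N_F(g))=0$, so $N_F(g)$ is not a unit.

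(3)⇒(4). The map is $B\to S^{-1}B$, and it inverts only units.

(4)⇒(5). The given classes form a basis of $B$.

(5)⇒(6). Tensor over $A$ with $\kappa$.

(6)⇒(1). The $\kappa$-algebra homomorphism $\kappa[x]/(F^\varphi)\to R_\kappa/(F^\varphi)$ takes a basis to a basis, so it is an isomorphism. Each $g\in S$ is a unit in the target, hence also in the source. Evaluation at a root $\alpha$ of $F^\varphi$ is a homomorphism from the source to $\overline\kappa$, and therefore $g(\alpha)\neq0$. Now apply (1.1.1). ∎

## 3. Eigenvalues and ideals of $R_A$ with free quotient

**3.1. Notation.** Let $I$ be an ideal of $R_A$ such that $Q=R_A/I$ is a free $A$-module of rank $n$. Choose a basis of $Q$, let $X$ be the matrix of multiplication by $x$, and put
$$F_I=\det(x\cdot 1_n-X)\in A[x].$$
The Cayley–Hamilton Theorem says that a square matrix over a commutative ring is annihilated by its characteristic polynomial. Thus multiplication by $F_I$ is zero on $Q$, that is, $F_I\in I$.

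**3.2. Theorem** (compare [LS, Theorem 3.3]). *The polynomial $F_I$ satisfies the conditions of Theorem (2.2) and generates $I$. No other monic polynomial of degree $n$ in $A[x]$ has its image in $I$.*

*Proof.* Let $\varphi\colon A\to\kappa$ be a residue map and let $\alpha\in\overline\kappa$ be a root of $F_I^\varphi$. Then $X^\varphi v=\alpha v$ for some non-zero $v$ in $\overline\kappa^{\,n}$. Each $g\in S$ is a unit in $Q$. Hence the matrix $g(X)$ is invertible, and so is its image $g(X^\varphi)$. It follows that
$$g(\alpha)v=g(X^\varphi)v\neq0 .$$
By (1.1.1) the polynomial $F_I$ satisfies condition (1), and hence all six conditions.

By (5) the surjection $R_A/(F_I)\to Q$ is a map between free $A$-modules of rank $n$. Its matrix has a right inverse, so its determinant is a unit and the map is bijective. Thus $I=(F_I)$, and $1,x,\dots,x^{n-1}$ is a basis of $Q$.

The difference of two monic polynomials of degree $n$ with image in $I$ is a linear relation between these basis elements. It is therefore zero. ∎

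## 4. The ring that represents the Hilbert functor

**4.1. Notation.** The products $g(t_1)\cdots g(t_n)$ with $g\in S$ form a multiplicatively closed subset $U$ of $\Lambda$. Put
$$H_n=U^{-1}\Lambda,\qquad F_n=x^n-s_1x^{n-1}+\cdots+(-1)^ns_n\in H_n[x].$$

**4.2. Theorem** ([LS, Theorem 4.4]). *For each $k$-algebra $A$, the rule $\psi\mapsto(F_n^\psi)$ is a bijection from the set of $k$-algebra homomorphisms $H_n\to A$ to the set of ideals $I$ of $R_A$ with $R_A/I$ free of rank $n$ over $A$. The bijection is natural in $A$.*

*Proof.* A homomorphism $H_n\to A$ is the same as a homomorphism $u_F\colon\Lambda\to A$ that takes $U$ to units. So $\psi\mapsto F_n^\psi$ identifies these homomorphisms with the monic polynomials $F$ of degree $n$ that satisfy condition (2). For such $F$ the module $R_A/(F)$ is free of rank $n$ by Theorem (2.2). By Theorem (3.2) every ideal with free quotient of rank $n$ is generated by exactly one such $F$. Naturality holds because a homomorphism $\varphi\colon A\to A'$ extends the ideal $(F)$ to $(F^\varphi)$. ∎

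**4.3. Definition.** For a $k$-scheme $T$, let $p$ be the projection from $T\times_k\operatorname{Spec}k[x]_{(x)}$ to $T$. We write $\mathcal{H}ilb^n(T)$ for the set of closed subschemes $Z$ of this product for which $p_*\mathcal O_Z$ is locally free of rank $n$. Pull-back makes $\mathcal{H}ilb^n$ a contravariant functor.

**4.4. Theorem** ([LS, Theorem 4.6]). *The functor $\mathcal{H}ilb^n$ is represented by $\operatorname{Spec}H_n$, and the universal family is $Z_n=\operatorname{Spec}\bigl(R_{H_n}/(F_n)\bigr)$.*

*Proof.* Theorem (4.2), applied to the identity of $H_n$, shows that $Z_n$ belongs to $\mathcal{H}ilb^n(\operatorname{Spec}H_n)$. Let $Z\in\mathcal{H}ilb^n(T)$. The affine open sets $V$ on which $p_*\mathcal O_Z$ is free form a basis for the topology of $T$. By Theorem (4.2) each of them has exactly one $k$-morphism to $\operatorname{Spec}H_n$ that pulls $Z_n$ back to $Z\cap p^{-1}(V)$. By uniqueness these morphisms are compatible with restriction. They therefore define a unique $k$-morphism $T\to\operatorname{Spec}H_n$ that pulls $Z_n$ back to $Z$. ∎

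**4.5. Note.** The particular choice of $k$ and $S$ was used only in (1.1.1). Let $k$ be any ring and $S$ any multiplicatively closed subset of $k[x]$. Replace $k[x]_{(x)}$ by $S^{-1}k[x]$, and let condition (1) require that $g(\alpha)\neq0$ for all $g\in S$ and all roots $\alpha$ of $F^\varphi$. The proofs above then remain valid as written, with the references to (1.1.1) deleted. They thus also give Theorems 4.2, 4.5 and 5.4 of [S], without the spectral mapping theorem over rings.
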